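\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}

\begin{document}

\title{Hamiltonian ODE's for Deficient Measures\\ in an Arbitrary External Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider interacting Hamiltonian dynamics for measures in an external potential which may drive mass to infinity in finite time. Chayes, Gangbo and Lei obtained solutions as limits of a dissipative regularization, assuming an exponential moment and a condition of no return from infinity. We show that neither assumption is needed: for every $C^2$ external potential and every finite initial measure, every limit of the regularization is a solution. In contrast, their results on the total mass become false when the dynamical hypotheses are dropped, as we show by smooth two--particle examples. We prove those results under weaker hypotheses, which admit for instance all cubic potentials. For two classes of potentials we also obtain uniqueness, and convergence of the whole regularized family with a rate.
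\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

This paper concerns measures $\mu_t$ on the phase space $\R^D$, $D=2d$, with points $x=(p,q)$, which evolve according to the Hamiltonian
\[
\mathscr H(\mu)=\int\Bigl(\tfrac12|p|^2+\tfrac12 (W*\mu)(q)+\Phi(q)\Bigr)\,d\mu .
\]
The resulting Hamiltonian ODE is a Vlasov equation. Its well--posedness for globally Lipschitz forces is classical \cite{BH,Do}, and its formulation in the Wasserstein space is due to Ambrosio and Gangbo \cite{AG}. If $\Phi$ drops faster than quadratically, particles can reach infinity in finite time and the measure loses mass.

Chayes, Gangbo and Lei \cite{CGL} treated this situation by damping mass at rate $\e$ per unit length traveled in phase space. They take $W\in C^2_c$, a polynomially bounded $\Phi$, and initial data with an exponential moment. Under a hypothesis providing arbitrarily large spheres of no return (their Hypothesis 2.3), they show that a subsequential limit as $\e\to0$ solves the Hamiltonian ODE and has nonincreasing mass (Theorem 3.8 and Proposition 3.13). Under a second hypothesis on escape times (Hypothesis 3.14), the regularized masses converge at the continuity points of the limiting mass (Theorem 3.18). Here and below we use the numbering of the arXiv version.

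We determine which of these conclusions depend on the dynamical hypotheses. The existence theorem does not: Theorem \ref{thm:main} holds for every $\Phi\in C^2$, with no growth or moment condition. The difficulty is that mass with diverging momentum disappears from the limiting measure but could continue to exert a force. This is the phenomenon which leads Ambrosio, Colombo and Figalli \cite{ACF} to an ``effective density'' for the Vlasov--Poisson system, where the force is singular. In \cite{CGL} it is excluded at each fixed time by the spheres of no return. We exclude it in time average, by observing that a fast particle spends little time in a bounded region, whatever its history. The estimate is a pathwise relative of the moment lemmas of kinetic theory \cite{LP}.

The conclusions about mass do depend on the hypotheses. In Theorem \ref{thm:return}, all of the mass leaves and later comes back, the masses converge to the wrong value in between, and the regularization has a continuum of limits. In Theorem \ref{thm:noreturn}, convergence of mass fails even though Hypothesis 2.3 of \cite{CGL} holds. Both examples satisfy all the non--dynamical assumptions of \cite{CGL}.

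On the positive side, Theorem \ref{thm:mass} gives monotonicity and convergence of mass under conditions which involve no radial comparison potential. These cover potentials, such as that of H\'enon and Heiles, which confine in some directions and expel in others. Theorem \ref{thm:unique} adds uniqueness and a rate of convergence for two classes of potentials. Neither question is addressed in \cite{CGL}. Recent work on mean--field equations with locally Lipschitz coefficients \cite{HLS} constructs solutions up to the blow--up of a moment, whereas the solutions here continue through the loss of mass.

\section{Preliminaries}

In this section we construct the regularized dynamics without moment assumptions and show that it is always carried by trajectories.

\subsection{Deficient Equation and Trajectories}

Throughout, $0<T<\infty$ and we assume that
\begin{itemize}
\item[$\circ$] $\Phi\in C^2(\R^d)$;
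\item[$\circ$] $W\in C^2(\R^d)$ is even, $\nabla^2W$ is bounded, and $\nabla W$ vanishes at infinity;
\item[$\circ$] $\mu_0$ is a Borel probability measure on $\R^D$.
\end{itemize}
Any other finite mass can be absorbed into $W$. We put $B=\sup|\nabla W|$ and $\Lambda=\sup\|\nabla^2W\|$. We write $\mathscr M$ for the nonnegative Borel measures on $\R^D$ of mass at most one, and $\rightharpoonup$ for convergence against $C_c(\R^D)$. On $\mathscr M$ this is the same as distributional convergence.

Let $\mathscr F$ be the convex set of Borel fields $F:[0,T]\times\R^d\to\R^d$ with $|F|\le B$ and $\mathrm{Lip}(F_t)\le\Lambda$. We identify fields which agree for a.e.\ $t$, and use the norm
\[
\|F\|=\int_0^T\sup_q e^{-|q|}|F_t(q)|\,dt .
\]
On $\mathscr F$, convergence in this norm means convergence in $L^1(0,T;C(\mathcal K))$ for every compact $\mathcal K\subset\R^d$. To $F$ we associate the velocity field
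\[
v_t(p,q)=\bigl(-\nabla\Phi(q)-F_t(q),\ p\bigr).
\]

\begin{defn}
Let $\e\ge0$ and $F\in\mathscr F$. A curve $(\mu_t)_{t\in[0,T]}\subset\mathscr M$ solves
\begin{equation}\label{eq:def}
\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=-\e|v_t|\mu_t
\end{equation}
if, for all $t$ and all $\varphi\in C_c^\infty(\R^D)$,
\begin{equation}\label{eq:weak}
\int\varphi\,d\mu_t-\int\varphi\,d\mu_0=\int_0^t\!\!\int\bigl(\langle v_s,\nabla\varphi\rangle-\e|v_s|\varphi\bigr)\,d\mu_s\,ds .
\end{equation}
It is an \emph{$\e$--solution} if in addition
\[
F_t(\bar q)=(\nabla W*\mu_t)(\bar q):=\int\nabla W(\bar q-q)\,d\mu_t(p,q).
\]
A $0$--solution is called a solution of the \emph{Hamiltonian ODE}. We write $\M_t=\mu_t(\R^D)$, and $\M^\e_t$ for the mass of $\mu_t^\e$.
\end{defn}

The regularized measures of \cite{CGL} are $\e$--solutions in this sense.

Let $X_t(x)=(p_t,q_t)$ be the maximal solution of $\dot X_t=v_t(X_t)$, $X_0=x$. Let $\tau(x)$ be its escape time, with $\tau(x)=\infty$ if it exists on all of $[0,T]$. If $\tau(x)\le T$, then $|X_t|\to\infty$ as $t\uparrow\tau(x)$. Since bounded positions give bounded forces, we also have in that case
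\begin{equation}\label{eq:escape}
\sup_{t<\tau(x)}|q_t|=\infty,\qquad \int_0^{\tau(x)}|p_t|\,dt=\infty .
\end{equation}
For $t<\tau(x)$ we set
\[
S_t(x)=\int_0^t|\dot X_s(x)|\,ds,\qquad R_t(x)=e^{-\e S_t(x)},
\]
and for $t\ge\tau(x)$ we set $R_t(x)=0$.

\begin{lemma}[Closeness of Trajectories]\label{lem:close}
Let $F^n\to F$ in $\mathscr F$, and let $t\le T$ with $t<\tau(x)$. Then $t<\tau^n(x)$ for large $n$, $X^n(x)\to X(x)$ uniformly on $[0,t]$, and $S^n_t(x)\to S_t(x)$.
\end{lemma}

\begin{proof}
As long as $s\le t$ and $|X^n_s-X_s|\le1$, we have
\[
|\dot X^n_s-\dot X_s|\le C|X^n_s-X_s|+C\sup_qe^{-|q|}|F^n_s(q)-F_s(q)|,
\]
with $C$ independent of $n$. By Gronwall's inequality, for large $n$ the distance never reaches $1$ and $\int_0^t|\dot X^n_s-\dot X_s|\,ds\le C'\|F^n-F\|$.
\end{proof}

\subsection{Representation Formula}

We call a curve of measures \emph{Lagrangian} if, for every $t$,
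\begin{equation}\label{eq:rep}
\int\varphi\,d\mu_t=\int_{\{\tau>t\}}R_t\,\varphi(X_t)\,d\mu_0,\qquad\varphi\in C_c(\R^D).
\end{equation}
For $\e=0$ this says that particles are removed when they escape and that nothing enters from infinity.

\begin{prop}\label{prop:rep}
Let $F\in\mathscr F$. For every $\e\ge0$, Equation \eqref{eq:rep} defines a solution of Equation \eqref{eq:def}. If $\e>0$, it is the only solution.
\end{prop}

The first step below is a two--time formula, a general version of which is given by Almi and Sodini \cite{AS}. The second step uses the relation $\dot q=p$.

\begin{proof}
For $\varphi\in C_c^\infty$, the function $t\mapsto R_t\varphi(X_t)$, extended by zero past $\tau$, is Lipschitz. Integrating its derivative in $t$ and against $\mu_0$ gives Equation \eqref{eq:weak}.

Now let $(\mu_t)$ be any solution and fix $t$. Let $Y_u(y)$ be the trajectory with $Y_t(y)=y$. Let $U_s$ be the open set of $y$ for which it exists on $[s,t]$, and let $S_{u,t}(y)$ be its length between times $u$ and $t$.

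\medskip
\textbf{1.} Claim: For $s<t$,
\begin{equation}\label{eq:twotime}
(Y_s)_\#\bigl(e^{\e S_{s,t}}\mu_t|_{U_s}\bigr)=\mu_s|_{Y_s(U_s)}.
\end{equation}

\emph{Proof of claim.} For $\psi\in C^1_c(U_s)$ and $u\in[s,t]$, define
\[
\varphi(u,Y_u(y))=\psi(y)e^{-\e S_{u,t}(y)},\qquad y\in U_s,
\]
and $\varphi=0$ elsewhere. The map $(u,y)\mapsto(u,Y_u(y))$ is locally bi--Lipschitz. Hence $\varphi$ is Lipschitz, has compact support, and satisfies
\[
\partial_u\varphi+\langle v,\nabla\varphi\rangle-\e|v|\varphi=0\quad\text{a.e.}
\]
Let $\varphi_\eta$ be its mollification in $x$ at scale $\eta$. Since $v_u$ is locally Lipschitz uniformly in $u$, the function $\varphi_\eta$ satisfies the same equation with an error $O(\eta)$, for a.e.\ $u$ and \emph{every} $x$. Moreover $u\mapsto\varphi_\eta(u,\cdot)$ is a Lipschitz curve of test functions. Equation \eqref{eq:weak} and the product rule therefore give
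\[
\int\varphi_\eta(t,\cdot)\,d\mu_t-\int\varphi_\eta(s,\cdot)\,d\mu_s=O(\eta).
\]
Letting $\eta\to0$ proves the claim.

\medskip
\textbf{2.} Claim: If $\e>0$, then $\mu_t$ is concentrated on $U_0$.

\emph{Proof of claim.} By Equation \eqref{eq:twotime}, $\int_{U_s}e^{\e S_{s,t}}d\mu_t\le1$ for every $s$. Integrating in $s$, we obtain
\[
\int\Bigl(\int_{\{s\,:\,y\in U_s\}}e^{\e S_{s,t}(y)}\,ds\Bigr)d\mu_t(y)\le t .
\]
Along the trajectory through $y$ we have $e^{\e S_{s,t}}\ge\e S_{s,t}\ge\e(|p_s|-|p_t|)$. If $y\notin U_0$, the inner integral is thus infinite, by the time reversal of Equation \eqref{eq:escape}. This proves the claim.

\medskip
Equation \eqref{eq:twotime} with $s=0$ now gives Equation \eqref{eq:rep}.
\end{proof}

\subsection{Existence of the Regularized Dynamics}

\begin{thm}[Existence for $\e>0$]\label{thm:eps}
For every $\e>0$ there is an $\e$--solution starting at $\mu_0$. Every such solution is Lagrangian.
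\end{thm}

\begin{proof}
The second statement is contained in Proposition \ref{prop:rep}. For the first, it suffices to find a fixed point of the map $\Gamma:\mathscr F\to\mathscr F$,
\[
(\Gamma F)_t(\bar q)=\int R_t\,\nabla W(\bar q-q_t)\,d\mu_0 .
\]

Let $F^n\to F$. If $t<\tau(x)$, then $R^n_t\to R_t$ and $q^n_t\to q_t$ by Lemma \ref{lem:close}. If $t\ge\tau(x)$, the same lemma gives $\limsup_n R^n_t\le e^{-\e S_s}$ for all $s<\tau(x)$. Hence $R_t^n\to0$, by Equation \eqref{eq:escape}. By dominated convergence, $\Gamma$ is continuous.

Next, $R_t|p_t|\le-\dot R_t/\e$ before the escape time, and $R_t\to0$ as that time is approached. So $t\mapsto(\Gamma F)_t(\bar q)$ has total variation at most $B+\Lambda/\e$. We apply Helly's theorem at rational $\bar q$ and use the uniform Lipschitz bound. It follows that every sequence in $\Gamma(\mathscr F)$ has a subsequence converging pointwise, and hence in norm, to an element of $\mathscr F$. Schauder's theorem provides the fixed point.
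\end{proof}

\section{Limiting Dynamics for Arbitrary Potentials}

\subsection{Tightness in Time Average}

The only property of the interaction used in our estimates on single trajectories is the bound $|F|\le B$.

\begin{defn}
A \emph{path} from $x$ is a function $q\in W^{2,\infty}([0,t];\R^d)$, with $t\le T$, such that
\[
(\dot q_0,q_0)=x,\qquad |\ddot q_s+\nabla\Phi(q_s)|\le B\quad\text{a.e.}
\]
We write $p_s=\dot q_s$ and $X_s=(p_s,q_s)$.
\end{defn}

\begin{lemma}[Fast Particles Are Transient]\label{lem:fast}
Let $Q,P>0$ and $n\ge4$, and suppose that $P^2\ge2nQA$, where $A=B+\max_{|q|\le2nQ}|\nabla\Phi(q)|$. Then for every path, whatever its starting point, the set
\[
Z=\{s:\ |q_s|\le Q,\ |p_s|\ge P\}
\]
has Lebesgue measure at most $4T/n+4Q/P$.
\end{lemma}

\begin{proof}
Let $s\in Z$, $V=|p_s|$ and $h_s=nQ/V$. Consider $u\in[s,s+h_s]$ in the domain of the path. As long as the position has remained in $\{|q|\le2nQ\}$,
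\[
|p_u-p_s|\le Ah_s\le V/2,\qquad\text{and so}\qquad |q_u|\le Q+\tfrac32nQ<2nQ .
\]
These bounds therefore hold for all such $u$. The component of $p_u$ along $p_s$ is then at least $V/2$, so that $|q_u-q_s|\ge V(u-s)/2$. In particular $|q_u|>Q$ once $u-s>4Q/V$. Hence
\[
|Z\cap[s,s+h_s]|\le 4h_s/n .
\]

The set $Z$ is compact. Put $s_1=\min Z$, and let $s_{i+1}$ be the first point of $Z$ in $[s_i+h_{s_i},\infty)$. The momentum is bounded along the path, so the procedure terminates. The intervals $[s_i,s_i+h_{s_i})$ are disjoint, cover $Z$, and lie in $[0,T+nQ/P]$. Summing over $i$ gives the result.
\end{proof}

We choose first $n$ and then $P$ large, and integrate against $\mu_0$ using Equation \eqref{eq:rep} and $R_t\le1$. This shows that for all $Q,\eta>0$ there is a $P$ such that
\begin{equation}\label{eq:tight}
\int_0^T\mu^\e_t\bigl(|q|<Q,\ |p|>P\bigr)\,dt\le\eta
\end{equation}
for all $\e>0$ and all $\e$--solutions.

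\subsection{Passage to the Limit}

\begin{thm}[Existence Without Dynamical Hypothesis]\label{thm:main}
Let $\Phi$, $W$ and $\mu_0$ satisfy only the standing assumptions. Let $\e_n\downarrow0$ and let $\mu^{\e_n}$ be $\e_n$--solutions starting at $\mu_0$.
\begin{itemize}
\item[(i)] Along a subsequence, $\mu^{\e_n}_t\rightharpoonup\mu_t$ for every $t\in[0,T]$, where $(\mu_t)\subset\mathscr M$ is distributionally continuous.
\item[(ii)] For every such limit, $\nabla W*\mu^{\e_n}\to\nabla W*\mu$ in $\mathscr F$, and $(\mu_t)$ solves the Hamiltonian ODE.
\end{itemize}
\end{thm}

\begin{proof}
The velocity fields are locally bounded uniformly in $n$. By Equation \eqref{eq:weak}, the functions $t\mapsto\int\varphi\,d\mu^{\e_n}_t$ are thus equi--Lipschitz for each $\varphi\in C_c^\infty$. The Arzel\`a--Ascoli theorem, applied to a countable dense family of test functions, gives (i).

For (ii), write $F^n=\nabla W*\mu^{\e_n}$ and $F=\nabla W*\mu$. Fix $L,\eta>0$. Choose $Q$ so large that $|\nabla W(\bar q-q)|\le\eta$ whenever $|\bar q|\le L$ and $|q|\ge Q$. Then choose $P$ as in Equation \eqref{eq:tight}. The set appearing there is open, so by Fatou's lemma the same bound holds for $\mu$.

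Let $\zeta\in C_c(\R^D;[0,1])$ equal $1$ on $\{|q|\le Q,\ |p|\le P\}$. For each $t$,
\[
I_n(t):=\sup_{|\bar q|\le L}\Bigl|\int\nabla W(\bar q-q)\,\zeta(p,q)\,d(\mu^{\e_n}_t-\mu_t)\Bigr|\longrightarrow0,
\]
because the integrals converge for each $\bar q$ and are equicontinuous in $\bar q$. Also $I_n\le2B$. Where $\zeta\ne1$, either $|q|\ge Q$, or else $|q|<Q$ and $|p|>P$. Consequently
\[
\int_0^T\sup_{|\bar q|\le L}|F^n_t(\bar q)-F_t(\bar q)|\,dt\le\int_0^TI_n\,dt+2T\eta+2B\eta .
\]
Letting $n\to\infty$ and then $\eta\to0$ shows that $F^n\to F$ in $\mathscr F$.

It remains to pass to the limit in Equation \eqref{eq:weak}. The damping term is $O(\e_n)$. Replacing $F^n$ by $F$ in the transport term costs at most $C_\varphi\|F^n-F\|$. After this replacement the integrand belongs to $C_c(\R^D)$ for each $s$, and dominated convergence in $s$ completes the proof.
\end{proof}

\begin{remark}
Second derivatives of the potentials are not needed for existence. Suppose only that $\Phi,W\in C^1$, with $W$ even and $\nabla W$ vanishing at infinity. Mollification gives potentials satisfying the standing assumptions, with $\nabla\Phi_n\to\nabla\Phi$ locally uniformly and $\nabla W_n\to\nabla W$ uniformly. Take $\e_n$--solutions for $(\Phi_n,W_n)$. The constant $A$ in Lemma \ref{lem:fast} is bounded uniformly in $n$, and the proof above uses only the uniform continuity and the decay of $\nabla W$. So any limit satisfies Equation \eqref{eq:weak} with $\e=0$ and $F=\nabla W*\mu$.
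\end{remark}

\section{Escape Hypotheses and Their Consequences}

\subsection{Mass of the Limiting Measure}

We shall see in Section \ref{sec:ex} that statements about mass require some assumption. We use the following two.

\begin{hyp}[No Return]\label{hyp:N}
For $\mu_0$--a.e.\ $x$ and every $Q>0$, there is an $L$ such that every path from $x$ on $[0,t]$ with $|X_t|\le Q$ satisfies $|q_s|\le L$ for all $s\le t$.
\end{hyp}

\begin{hyp}[Stable Escape]\label{hyp:S}
For $\mu_0$--a.e.\ $x$ and every $\delta>0$, there is an $L$ such that every path from $x$ on $[0,t]$ satisfies $|q_s|\le L$ for all $s\le t-\delta$.
\end{hyp}

The second implies the first. Indeed, a path with $|X_t|\le Q$ satisfies $|X_s|\le Q+1$ during its last $\delta$ units of time, for some $\delta=\delta(Q)>0$.

\begin{remark}\label{rem:compare}
Hypothesis 2.3 of \cite{CGL} asks for a function $u\in C^2$ with
\[
u'(r)\ge B'+\max_{|q|=r}\langle\nabla\Phi(q),q/r\rangle,
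\]
where $B'$ is a strict bound on the interaction force, and for radii $r_j\to\infty$ such that $u(r)<u(r_j)$ whenever $r>r_j$. By Lemma 2.1 of \cite{CGL}, a path which starts inside one of these spheres and leaves it never re--enters. This gives Hypothesis \ref{hyp:N}. Under their Hypothesis 3.14, a path from a given point which passes the $j$th sphere ceases to exist within a time that tends to zero with $1/j$ (their Proposition 3.16). This gives Hypothesis \ref{hyp:S}.

The converse implications fail. The condition on $u$ forces $\Phi(q)\le C-B'|q|$ in every direction. Hypothesis \ref{hyp:S}, on the other hand, holds whenever $\Phi\ge-C(1+|q|^2)$, by the usual energy estimate, and for all the potentials of Section \ref{sec:classes}.
\end{remark}

\begin{thm}[Monotonicity and Convergence of Mass]\label{thm:mass}
Let $\mu^{\e_n}_t\rightharpoonup\mu_t$ as in Theorem \ref{thm:main}, and let $\tau$ be the escape time for the field $\nabla W*\mu$.
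\begin{itemize}
\item[(i)] Under Hypothesis \ref{hyp:N}, $(\mu_t)$ is Lagrangian. In particular $\M_t=\mu_0(\tau>t)$ is nonincreasing and right continuous.
\item[(ii)] Under Hypothesis \ref{hyp:S}, for every $t$,
\[
\mu_0(\tau>t)\le\liminf_n\M^{\e_n}_t\le\limsup_n\M^{\e_n}_t\le\mu_0(\tau\ge t).
\]
Hence $\M^{\e_n}_t\to\M_t$, and $\mu_t^{\e_n}\to\mu_t$ narrowly, at every continuity point of $\M$.
\end{itemize}
\end{thm}

\begin{proof}
Let $X^n$, $R^n$, $\tau^n$ correspond to $\mu^{\e_n}$. By Theorem \ref{thm:main} the fields converge, so Lemma \ref{lem:close} applies. If $t<\tau(x)$, then $X^n_t\to X_t$ and $S^n_t$ stays bounded, so $R^n_t\to1$.

(i) Let $\varphi\in C_c(\R^D)$ and $\tau(x)\le t$. Suppose that $\tau^n(x)>t$ and $X^n_t(x)\in\operatorname{supp}\varphi$ for infinitely many $n$. For these $n$, Hypothesis \ref{hyp:N} bounds $q^n$ on $[0,t]$ uniformly. Then $q$ is bounded on $[0,\tau(x))$, contrary to Equation \eqref{eq:escape}. Thus
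\[
R^n_t\varphi(X^n_t)\to\mathbf 1_{\{\tau>t\}}\varphi(X_t)\qquad\mu_0\text{--a.e.},
\]
and we may pass to the limit in Equation \eqref{eq:rep}.

(ii) Let $\tau(x)<t$. If $\tau^n(x)>t$ for infinitely many $n$, Hypothesis \ref{hyp:S} with $\delta=t-\tau(x)$ leads to the same contradiction. So $R^n_t\to0$ a.e.\ on $\{\tau<t\}$, while $R^n_t\to1$ on $\{\tau>t\}$. Since $\M^{\e_n}_t=\int R^n_t\,d\mu_0$ and $0\le R_t^n\le1$, the inequalities follow.
\end{proof}

\subsection{Two Classes of Potentials}\label{sec:classes}

Let $k>2$. We call $\Phi$ \emph{repulsive} if, for some $c>0$ and all large $|q|$,
\begin{equation}\label{eq:rpl}
\langle\nabla\Phi(q),q\rangle\le-c|q|^k .
\end{equation}
We say that $\Phi$ is of \emph{virial type} if, for some $C$ and all $q$,
\begin{equation}\label{eq:vir}
\langle\nabla\Phi(q),q\rangle\le k\Phi(q)+C(1+|q|^2).
\end{equation}
By Euler's identity, the second class contains every sum of a homogeneous polynomial of degree $k$ and a polynomial of degree at most two, with no sign condition. In particular it contains every cubic polynomial. Our treatment of this class adapts Levine's concavity method \cite{Le} to forced motion.

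\begin{lemma}[Outward Speed]\label{lem:out}
Let $\Phi$ be repulsive or of virial type, and let $\mathcal K\subset\R^D$ be compact. There are $L,c'>0$ such that every path from $\mathcal K$ starts in $\{|q|<L\}$ and, from the first time that $|q_s|=L$ onward, satisfies
\[
\frac{d}{ds}|q_s|\ge c'|q_s|^{k/2}.
\]
Consequently Hypothesis \ref{hyp:S} holds for every $\mu_0$.
\end{lemma}

\begin{proof}
The last assertion follows from the first, since $\int^\infty r^{-k/2}dr<\infty$. We write $r=|q|$.

\medskip
\textbf{1.} Case: $\Phi$ is repulsive. There is an $r_*\ge1$ such that, where $r>r_*$,
\[
\ddot r\ge\langle\ddot q,q\rangle/r\ge\tfrac c2r^{k-1}.
\]
So $r$ is strictly convex on each component of $\{s:r_s>r_*\}$, and each component must contain an endpoint of the time interval. It follows that $\hat r=\max(r,r_*)$ is first nonincreasing and then nondecreasing. Its minimum $m$ satisfies $m\le\hat r_0$. We multiply the differential inequality by $\dot r$ and integrate from the minimum, in either direction of time. This gives
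\begin{equation}\label{eq:speed}
\dot r^2\ge\frac ck\,(r^k-m^k)\qquad\text{wherever }\hat r>m .
\end{equation}
Once $r\ge2\hat r_0$, the path is on the increasing branch and $\dot r^2\ge\frac c{2k}r^k$.

\medskip
\textbf{2.} Case: $\Phi$ is of virial type. Constants may depend on $\mathcal K$ and $T$, but not on the path. Put
\[
J=1+|q|^2,\qquad J^*_s=\max_{u\le s}J_u,\qquad E=\tfrac12|p|^2+\Phi(q),\qquad A_s=\int_0^s|p_u|^2du .
\]
Since $|\dot E|\le B|p|$, we have $E\le C+C\sqrt{A}$. By Equation \eqref{eq:vir},
\begin{equation}\label{eq:J}
\ddot J\ge(k+2)|p|^2-2kE-CJ .
\end{equation}
Integration gives $(k+2)A\le\dot J+C\sqrt A+CJ^*$. Hence $A\le C(J^*+|\dot J|)$, and the same bound holds for $E$.

Let $h=\dot J/J$ and $\gamma=(k-2)/4$, and note that $|p|^2\ge h^2J/4$. At a.e.\ time when $J=J^*$ and $h\ge1$, Equation \eqref{eq:J} yields
\begin{equation}\label{eq:ric}
\dot h=\ddot J/J-h^2\ge\gamma h^2-C_1h .
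\end{equation}
Put $h_0=1+C_1/\gamma$, and define $L$ by $1+L^2=2e^{h_0T}\max_{\mathcal K}(1+|q|^2)$.

Suppose the path reaches $|q|=L$. By the first time it does so, the Lipschitz function $\log J^*$ has increased by more than $h_0T$. So its derivative exceeds $h_0$ at some earlier time $s_0$, and at that time $J=J^*$ and $h>h_0$. As long as $h>h_0$, the function $J$ increases, so that $J=J^*$ and $\dot h>0$ by Equation \eqref{eq:ric}. Therefore $h>h_0$ at all later times. Dividing Equation \eqref{eq:ric} by $h$ gives $\frac d{ds}\log h\ge\gamma\frac d{ds}\log J-C_1$, whence
\[
h_s\ge h_0e^{-C_1T}\Bigl(\frac{J_s}{1+L^2}\Bigr)^\gamma,\qquad s\ge s_0 .
\]
Since $2r\dot r=hJ$ and $1+2\gamma=k/2$, this is the required bound.
\end{proof}

\subsection{Uniqueness and Rate of Convergence}

For $\e=0$ one can add mass entering from infinity, so uniqueness is a question about Lagrangian solutions.

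\begin{hyp}\label{hyp:U}
The potential $W$ is supported in a ball of radius $a$ about the origin, and for some $k>2$ one of the following holds:
\begin{itemize}
\item[(a)] $\Phi$ is repulsive, $\|\nabla^2\Phi(q)\|=o(|q|^k)$ at infinity, and $\int e^{\alpha|q|}d\mu_0<\infty$ for some $\alpha>0$;
\item[(b)] $\Phi$ is of virial type, $\|\nabla^2\Phi(q)\|=O(|q|^k)$ at infinity, and $\mu_0$ has compact support.
\end{itemize}
\end{hyp}

Case (a) includes $\Phi=-|q|^k$ with all the initial data allowed in \cite{CGL}. The next lemma shows that nearby trajectories separate at most exponentially in the \emph{distance} gained, although the rate of separation in time is unbounded.

\begin{lemma}\label{lem:weight}
Under Hypothesis \ref{hyp:U} there are $N>0$ and a function $K(p,q)=Ce^{\beta|q|}\ge1$, with $\beta\ge0$ and $K^2\in L^1(\mu_0)$, having the following property. For each path from $x\in\operatorname{supp}\mu_0$ there is a Lipschitz function $\ell_s\ge1$, first nonincreasing and then nondecreasing, such that
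\begin{equation}\label{eq:ell}
\ell_s^2\ge\Lambda+\max_{|q'-q_s|\le1}\|\nabla^2\Phi(q')\|
\end{equation}
and, for all $s\le s'$,
\begin{equation}\label{eq:weight}
e^{N|q_s|}\exp\Bigl(\int_s^{s'}\ell_u\,du\Bigr)\le K(x)\,e^{N|q_{s'}|}.
\end{equation}
\end{lemma}

\begin{proof}
In case (b), take $L$ from Lemma \ref{lem:out} with $\mathcal K=\operatorname{supp}\mu_0$. Then $\hat r=\max(|q|,L)$ is nondecreasing. The function $\ell=C\hat r^{k/2}$ satisfies Equation \eqref{eq:ell} for $C$ large, and the lemma gives
\[
\int_s^{s'}\ell_u\,du\le CL^{k/2}T+\frac C{c'}(\hat r_{s'}-\hat r_s).
\]
Since $|\hat r-|q||\le L$, we may take $N=C/c'$ and $K$ constant.

In case (a), let $\hat r$ and $m$ be as in Equation \eqref{eq:speed}. For any $\eta>0$, the function $\ell=C_\eta+\eta\hat r^{k/2}$ satisfies Equation \eqref{eq:ell} for suitable $C_\eta$. Consider a strictly monotone stretch of $\hat r$ between the values $r_1<r_2$. By Equation \eqref{eq:speed}, the integral of $\eta\hat r^{k/2}$ over that stretch is at most
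\[
\eta\sqrt{k/c}\int_{r_1}^{r_2}\frac{dr}{\sqrt{1-m/r}}\le N(r_2-r_1+m),\qquad N:=3\eta\sqrt{k/c}.
\]
Here we have split the integral at $r=2m$. There are at most two such stretches, and on any interval where $\hat r$ is constant it equals $r_*$. Moreover, the variation of $\hat r$ on $[s,s']$ is at most $\hat r_{s'}-\hat r_s+2\hat r_0$. Thus
\[
\int_s^{s'}\ell_u\,du\le C+N(\hat r_{s'}-\hat r_s+4\hat r_0).
\]
This is Equation \eqref{eq:weight} with $\beta=4N$. We choose $\eta$ so that $8N\le\alpha$.
\end{proof}

\begin{thm}[Uniqueness and Convergence of the Whole Family]\label{thm:unique}
Under Hypothesis \ref{hyp:U}, the Hamiltonian ODE has exactly one Lagrangian solution $(\mu_t)$ starting at $\mu_0$. Let $\mu^\e$ be any $\e$--solutions starting at $\mu_0$. As $\e\to0$, we have $\mu^\e_t\rightharpoonup\mu_t$ for every $t$, and $\M^\e_t\to\M_t$ at every continuity point of $\M$. Moreover, for all $t$ and $\bar q$,
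\[
|\nabla W*(\mu^\e_t-\mu_t)|(\bar q)\le Ce^{N|\bar q|}\,\omega(\e),
\]
where
\[
\omega(\e)=\int\min\bigl\{1,\ \e(1+|p|+|q|^{k+1})\bigr\}\,d\mu_0 .
\]
In particular the rate is $O(\e)$ if $\int|p|\,d\mu_0<\infty$.
\end{thm}

\begin{proof}
A Lagrangian solution $\mu$ exists by Theorem \ref{thm:main}, Theorem \ref{thm:mass} and Lemma \ref{lem:out}. Let $\tilde\mu$ be a Lagrangian $\e$--solution with $\e\ge0$, and mark the associated quantities with a tilde. Put
\[
g(t)=\sup_qe^{-N|q|}|F_t(q)-\tilde F_t(q)|,\qquad G(t)=\int_0^tg(s)\,ds .
\]
Fix $x\in\operatorname{supp}\mu_0$ and let $z=q-\tilde q$. Let $\sigma$ be the first time, before either trajectory escapes, at which $|z|=1$, with $\sigma=\infty$ if there is none.

\medskip
\textbf{1.} Claim: If $t\le\sigma$ and $t<\min(\tau,\tilde\tau)$, then $|z_t|\le K(x)e^{N|q_t|}G(t)$.

\emph{Proof of claim.} Let $\ell$ be given by Lemma \ref{lem:weight} for the path $q$ on $[0,t]$. By Equation \eqref{eq:ell},
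\[
|\ddot z_s|\le\ell_s^2|z_s|+g(s)e^{N|q_s|}.
\]
Define $y=\ell|z|+|\dot z|$ during the nonincreasing phase of $\ell$, and $y=|z|+|\dot z|/\ell$ afterwards. In both phases the term containing $\dot\ell$ is nonpositive, so
\[
\dot y_s\le\ell_sy_s+g(s)e^{N|q_s|}.
\]
At the change of phase $y$ is divided by $\ell\ge1$. Since $y_0=0$ and $|z|\le y$,
\[
|z_t|\le\int_0^t\exp\Bigl(\int_s^t\ell_u\,du\Bigr)e^{N|q_s|}g(s)\,ds ,
\]
and Equation \eqref{eq:weight} gives the claim.

\medskip
\textbf{2.} Claim: For all $t$ and $\bar q$,
\[
\bigl|\mathbf 1_{\{t<\tau\}}\nabla W(\bar q-q_t)-\mathbf 1_{\{t<\tilde\tau\}}\nabla W(\bar q-\tilde q_t)\bigr|\le CK(x)^2e^{N|\bar q|}G(t).
\]

\emph{Proof of claim.} We may assume that one of the two particles exists at time $t$ and lies within distance $a$ of $\bar q$.

Suppose that $\sigma>t$. Then the other particle also exists at time $t$, by Equation \eqref{eq:escape}, and $|q_t|\le|\bar q|+a+1$. The left side is at most $\Lambda|z_t|$, and Claim 1 applies.

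Suppose that $\sigma\le t$. Claim 1 at time $\sigma$ gives $1\le Ke^{N|q_\sigma|}G(t)$. We apply Equation \eqref{eq:weight} between $\sigma$ and $t$ to the particle which ends near $\bar q$. Since $|z_\sigma|=1$, this gives $e^{N|q_\sigma|}\le Ke^{N(|\bar q|+a+1)}$. Thus $1\le CK^2e^{N|\bar q|}G(t)$, while the left side is at most $2B$.

\medskip
\textbf{3.} Claim: If $t<\tilde\tau(x)$ and $|\tilde q_t-\bar q|\le a$, then
\[
1-\tilde R_t\le Ce^{N|\bar q|}\min\bigl\{1,\ \e(1+|p_0|+|q_0|^{k+1})\bigr\}.
\]

\emph{Proof of claim.} By Equation \eqref{eq:weight}, $1+|\tilde q_s|\le\rho:=C(1+|\bar q|+|q_0|)$ for all $s\le t$. The bound on the Hessian then shows that the force along the trajectory is at most $C\rho^{k+1}$. Hence $\tilde S_t\le C(|p_0|+\rho^{k+1})$. The claim follows from $1-\tilde R_t\le\min\{1,\e\tilde S_t\}$.

\medskip
We integrate Claims 2 and 3 against $\mu_0$ and use Equation \eqref{eq:rep} for both solutions. This gives $g(t)\le CG(t)+C\omega(\e)$, and so $g\le C\omega(\e)$ by Gronwall's inequality. For $\e=0$ the two fields coincide, and hence so do the two solutions. For $\e>0$ we have the stated estimate. Finally, by Theorems \ref{thm:main} and \ref{thm:mass}, every sequence $\e_n\to0$ has a subsequence along which the stated convergences hold, with a Lagrangian limit. That limit must be $\mu$.
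\end{proof}

\section{Necessity of a Dynamical Hypothesis for the Mass}\label{sec:ex}

Both examples exploit the fact that the damping slightly weakens the interaction. The external potential is then designed so that the undamped particles escape, while the perturbed ones do not.

\subsection{A Two--Particle System}\label{sec:two}

Let $\Phi$ be even and $\mu_0=\frac12(\delta_{x_0}+\delta_{-x_0})$. By Theorem \ref{thm:eps}, an $\e$--solution consists of two atoms. Their positions, momenta and weights solve a locally Lipschitz ODE. So the solution is unique and symmetric: $\mu^\e_t=\frac12R_t(\delta_{X_t}+\delta_{-X_t})$, where
\begin{equation}\label{eq:two}
\ddot q=-\nabla\Phi(q)-\tfrac12R\,\nabla W(2q),\qquad\dot R=-\e|\dot X|R,\qquad R_0=1 .
\end{equation}
Solutions of this system depend continuously on $\e\ge0$, up to any time before escape.

Fix an even $w\in C_c^\infty(\R)$, supported in $[-1,1]$ and nonincreasing on $[0,\infty)$, with $w(0)=2$. Take $d=1$, $W=w$, $(p_0,q_0)=(1,0)$, and $\Phi=0$ on $[-1,1]$. While $0\le q\le1$ the particle moves to the right, and
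\begin{equation}\label{eq:kick}
\tfrac12p^2=\tfrac12+\int_0^q\tfrac12R\,|w'(2y)|\,dy ,
\end{equation}
where $R$ is evaluated at the time of passage through $y$. Let $t_\e$ be the time of arrival at $q=1$, and let $E_\e$ be the value of $\frac12p^2$ at that time. Both are continuous in $\e$ and do not depend on $\Phi$ outside $[-1,1]$. If $\e>0$, then $R<1$ at positive times. Therefore
\begin{equation}\label{eq:deficit}
\tfrac12\le E_\e<E_0=1,\qquad 2^{-1/2}\le t_0<t_\e\le1\qquad(\e>0).
\end{equation}
The two atoms do not interact while $q\ge1$.

\subsection{Return of Mass From Infinity}

The potential below consists of thin spikes on a quartic descent. Potentials of this kind were used for a different purpose by Rauch and Reed \cite{RR}.

\begin{thm}\label{thm:return}
Let $d=1$. There are $W\in C_c^\infty$, $\Phi\in C^\infty$ with $|\Phi(q)|\le C|q|^4$, a measure $\mu_0$ with two atoms, and times $0<\tau<T$, such that:
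\begin{itemize}
\item[(i)] $\M^\e_t\to1$ uniformly on $[0,T]$ as $\e\to0$;
\item[(ii)] for every $\sigma\in(0,T-\tau)$ there is a sequence $\e_j\to0$ along which $\mu^{\e_j}$ converges to a solution of the Hamiltonian ODE with
\[
\M_t=\begin{cases}0,&\tau\le t\le\tau+\sigma,\\ 1,&\text{otherwise.}\end{cases}
\]
\end{itemize}
\end{thm}

\begin{proof}
We use the system of Section \ref{sec:two}. By Equation \eqref{eq:deficit} we can choose heights $\frac12<h_1<h_2<\cdots$, tending to $1$, such that
\begin{equation}\label{eq:heights}
h_j>\max\{E_\e:\ 2^{-j}\le\e\le1\}.
\end{equation}
For $j\ge2$ put $e_j=(h_{j-1}+h_j)/2$, and choose a smooth profile $P_j$ on $[-1,1]$ with
\[
P_j(-1)=-(j-2)^4,\qquad P_j(0)=h_j,\qquad P_j(1)=-(j-1)^4 .
\]
We require $P_j'>0$ on $(-1,0)$ and $P_j'<0$ on $(0,1)$, and that all derivatives vanish at $\pm1$. Define the $j$th spike by
\[
\Phi(j+b_jy)=P_j(y),\qquad|y|\le1,
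\]
with a width $b_j\le\frac14$. Let $\Phi$ vanish on $[0,2-b_2]$, be constant between consecutive spikes, and be even.

We choose $b_j$ so small that two conditions hold. First, a particle of energy $e_{j+1}$ crosses the $j$th spike in time at most $2^{-j}$. Second, a particle of energy $e_j$ entering it from the left turns within time $2^{-j}$. This is possible because both times are finite and proportional to $b_j$. It follows that
\[
\theta:=\int_1^\infty\frac{dq}{\sqrt{2(1-\Phi(q))}}<\infty .
\]
The trajectory with $\e=0$ thus escapes at time $\tau=t_0+\theta$. We set $T=\tau+\theta/2$.

\medskip
\textbf{1.} Claim: Assertion (i) holds.

\emph{Proof of claim.} Let $j=j(\e)$ be the first index with $h_j\ge E_\e$. As $\e\to0$ we have $j\to\infty$, and $\e<2^{1-j}$ by Equation \eqref{eq:heights}. The outgoing particle passes the first $j-2$ spikes but cannot pass $q=j$. It cannot be back at $q=1$ before the time
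\[
t_\e+2\int_1^{j-1}\frac{dq}{\sqrt{2(1-\Phi(q))}},
\]
which tends to $\tau+\theta>T$. So for small $\e$ it traverses $[0,j]$ at most twice during $[0,T]$. On this time interval $|p|\le Cj^2$, and $p$ has at most $Cj$ intervals of monotonicity. Hence $S_T\le Cj^3$, and
\[
\M^\e_t\ge\exp(-Cj^32^{1-j})\longrightarrow1 .
\]

\medskip
\textbf{2.} Claim: For all large $j$ there is an $\e_j<2^{1-j}$ for which the particle turns exactly at time $\tau+\sigma/2$.

\emph{Proof of claim.} Let $\e'_j$ be the smallest $\e$ with $E_\e=e_j$, and let $\e''_j$ be the largest $\e<\e_j'$ with $E_\e=h_j$. For large $j$ both exist, and $\e_j'<2^{1-j}$ by Equation \eqref{eq:heights}. On $(\e''_j,\e'_j]$ we have $e_j\le E_\e<h_j$. There the particle turns on the $j$th spike, at a time which depends continuously on $\e$. (We continue Equation \eqref{eq:two} beyond $T$ if necessary.)

As $\e\downarrow\e''_j$ the turning time tends to infinity, since at energy $h_j$ the particle approaches the equilibrium $q=j$ without ever reaching it. At $\e=\e'_j$ the turning time is
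\[
t_{\e'_j}+\int_1^{j-b_j}\frac{dq}{\sqrt{2(e_j-\Phi(q))}}+O(2^{-j}).
\]
This tends to $\tau$ by dominated convergence, because $e_j\ge e_{i+1}$ on each spike $i<j$. The intermediate value theorem gives the claim.

\medskip
We now identify the limit along $\e_j$. For $t<\tau$ we have $X^{\e_j}_t\to X^0_t$. The motion in $\{q\ge1\}$ is symmetric about the turning time. Hence, for $\tau+\sigma<t\le T$,
\[
X^{\e_j}_t\to(-p^0_{t'},q^0_{t'}),\qquad t'=2\tau+\sigma-t\in(t_0,\tau).
\]
For $\tau\le t\le\tau+\sigma$ we have $q^{\e_j}_t\ge q^{\e_j}_s$ for every $s<\tau$, and so $q^{\e_j}_t\to\infty$. Together with (i), this shows that the measures converge for every $t$ to a limit with the stated mass. The limit is a solution by Theorem \ref{thm:main}.
\end{proof}

\subsection{Failure of Mass Convergence Without Return}

\begin{thm}\label{thm:noreturn}
Let $d=2$. There are $W\in C_c^\infty$, $\Phi\in C^\infty$ with $|\Phi(q)|\le C|q|^4$, a measure $\mu_0$ with two atoms, times $0<\tau<T$, and a sequence $\e_j\to0$, such that:
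\begin{itemize}
\item[(i)] Hypothesis 2.3 of \cite{CGL}, and hence Hypothesis \ref{hyp:N}, holds;
\item[(ii)] $\mu^{\e_j}_t\rightharpoonup\mu_t$ for every $t$, and for all $t\in[\tau,T]$ we have $\M_t=0$ but $\M^{\e_j}_t\to1$.
\end{itemize}
\end{thm}

\begin{proof}
Write $q=(q^1,q^2)$. Let $W(q)=w(q^1)\chi(q^2)$, where $\chi\in C_c^\infty(\R)$ is even and equals $1$ on $[-2,2]$. The potential $\Phi$ will be even and will vanish for $|q|\le2$. We start Equation \eqref{eq:two} from
\[
p_0=(1,1),\qquad q_0=(0,\ 2^{-1/2}-t_0),
\]
with $t_0$ as in Section \ref{sec:two}. Until $q^1=1$ we have $|q^2|\le1$. So the second coordinate moves freely, and the first obeys Equation \eqref{eq:kick}. Defining $t_\e$ and $E_\e$ from the first coordinate, we again have Equation \eqref{eq:deficit}, and
\[
q_{t_\e}=(1,\ 2^{-1/2}+t_\e-t_0),\qquad p_{t_\e}=(\sqrt{2E_\e},\ 1).
\]
Use polar coordinates $(r,\vartheta)$, with $\vartheta$ measured counterclockwise from the direction $(\sqrt2,1)$. For $\e=0$ both vectors have angle zero. For $\e>0$ both have positive angles, which tend to zero with $\e$.

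Let $B'$ be a strict bound for $|W|$ and $|\nabla W|$. Let $\phi_0$ be smooth and nondecreasing, with $\phi_0=0$ on $[0,2]$ and $\phi_0'=B'+1$ on $[3,\infty)$. For $j\ge3$ let $\phi_j$ be smooth and nondecreasing, with $\phi_j=0$ on $[0,j]$ and $\phi_j=j^3$ on $[j+1,\infty)$. Given angles $\frac12=\eta_3>\eta_4>\cdots>0$, take smooth $\pi$--periodic functions $\chi_j$ with values in $[0,1]$, equal to $1$ for $|\vartheta|\le\eta_j/2$ and to $0$ for $\eta_j\le|\vartheta|\le\pi/2$. Set
\[
\Phi=-\phi_0(r)-\sum_{j\ge3}\phi_j(r)\chi_j(\vartheta).
\]
The sum is locally finite, $\Phi$ is even, and $|\Phi|\le Cr^4$. Since $\partial_r\Phi\le-\phi_0'$, the function $u(r)=B'r-\phi_0(r)$ verifies the conditions recalled in Remark \ref{rem:compare}. This proves (i).

After time $t_0$, the trajectory with $\e=0$ runs along the ray $\vartheta=0$, on which $\Phi\le-cr^4$ for large $r$. It escapes at a finite time $\tau$ which does not depend on the $\eta_j$. We set $T=\tau+1$.

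We now choose $\e_j$ and $\eta_{j+1}$ inductively. Suppose that $\eta_j$ is known, and consider the radial potential
\[
\Phi_j=-\phi_0-\sum_{3\le i\le j}\phi_i .
\]
Its gradient is bounded. So the solutions of Equation \eqref{eq:two} with potential $\Phi_j$ satisfy $S_T\le L_j$, for a constant $L_j$ independent of $\e$. Choose $0<\e_j\le1/j$ so small that $\e_jL_j\le1/j$ and that the angles of $q_{t_{\e_j}}$ and $p_{t_{\e_j}}$ are less than $\eta_j/2$. Then choose $\eta_{j+1}>0$ smaller than both of these angles.

Let the particle continue from time $t_{\e_j}$ under $\Phi_j$ alone. Then $\ddot q=\kappa(t)q$ with $\kappa\ge0$, and therefore
\[
q_t=f_1(t)\,q_{t_{\e_j}}+f_2(t)\,p_{t_{\e_j}},
\]
where $f_1\ge1$ and $f_2\ge0$ are nondecreasing. Thus $q^1\ge1$, so there is no further interaction, and $|q_t|$ is nondecreasing. Moreover the particle remains in the sector $\eta_{j+1}<\vartheta<\eta_j/2$. In this sector $\Phi=\Phi_j$, whatever the later choices may be. The trajectory just described is therefore the true one for $\e=\e_j$, and $\M^{\e_j}_t\ge e^{-1/j}$ on $[0,T]$.

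Finally, $X^{\e_j}_s\to X^0_s$ for $s<\tau$. For $t\ge\tau$ and $s$ slightly less than $\tau$ we have $|q^{\e_j}_t|\ge|q^{\e_j}_s|$, and so $|q^{\e_j}_t|\to\infty$. This proves (ii).
\end{proof}

\begin{remark}
Two questions are not settled here. Our examples have atomic initial data, and we do not know whether convergence of mass can fail for absolutely continuous data. Also, Theorem \ref{thm:main} always provides a solution, but when Hypothesis \ref{hyp:N} fails we do not know whether there is always a Lagrangian one.
\end{remark}

\end{document}
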